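\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{Degenerate partitions in linear time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected non-complete graph of maximum degree $\Delta\ge 3$, and let $p_1,\dots,p_s$, with $s\ge 2$, be non-negative integers whose sum is at least $\Delta-s$. Corsini, Deschamps, Feghali, Gon\c{c}alves, Langlois and Talon showed how to split $V(G)$, in linear time, into $s$ parts so that the $i$th part induces a $p_i$-degenerate graph. We give a short, self-contained proof of their theorem. It combines greedy coloring with one graph search, which refuses to expand any vertex adjacent to all the undiscovered vertices. It needs neither a block decomposition nor a reduction to two parts.
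\end{abstract}

\section{Introduction}

Greedy coloring uses at most $\Delta+1$ colors on a graph of maximum degree $\Delta$. Brooks' Theorem says that one color can almost always be saved.

\begin{theorem}[Brooks~\cite{brooks}]\label{thm:brooks}
A connected non-complete graph of maximum degree $\Delta\ge 3$ has a proper coloring with $\Delta$ colors.
\end{theorem}

Call a graph \emph{$d$-degenerate} if all its non-empty subgraphs have minimum degree at most $d$. The $0$-degenerate graphs are the edgeless ones, so the next result contains Theorem~\ref{thm:brooks}.

\begin{theorem}[Borodin~\cite{borodin}, Bollob\'as and Manvel~\cite{bm}]\label{thm:exist}
Let $G$ be a connected non-complete graph of maximum degree $\Delta\ge 3$, let $s\ge 2$, and let $p_1,\dots,p_s$ be non-negative integers with $\sum_{i=1}^s p_i\ge\Delta-s$. Then $V(G)$ has a partition into (possibly empty) sets $V_1,\dots,V_s$ such that every $G[V_i]$ is $p_i$-degenerate.
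\end{theorem}

On the algorithmic side, Lov\'asz's proof of Theorem~\ref{thm:brooks} can be implemented in linear time~\cite{lovasz,bw}. For Theorem~\ref{thm:exist}, a polynomial algorithm follows from the work of Borodin, Kostochka and Toft~\cite{bkt}. Linear time was reached by Bonamy et al.~\cite{bonamy} for $\Delta=3$ and $(p_1,p_2)=(0,1)$, by Abu-Khzam, Feghali and Heggernes~\cite{afh} when all $p_i\le 1$, and by Corsini et al.~\cite{corsini} in general. Our purpose is to give a simpler proof of this last result.

\begin{theorem}[Corsini et al.~\cite{corsini}]\label{thm:main}
Given $G$ and $p_1,\dots,p_s$ as in Theorem~\ref{thm:exist}, where $G$ has $n$ vertices and $m$ edges, one can compute in time $O(n+m)$ a partition $V_1,\dots,V_s$ of $V(G)$ such that every $G[V_i]$ is $p_i$-degenerate.
\end{theorem}

Only regular graphs are difficult. For these, the proof in~\cite{corsini} reduces to $s=2$, computes a block decomposition, and treats one type of end-block separately. In any other end-block it finds a vertex whose neighborhood can be almost entirely precolored. This takes a three-case analysis of the last layers of a breadth-first search, with subcases and a marking scheme to keep the time linear. A second proof is due to Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{gpr}. They obtain a much more general theorem on digraphs, by recognizing a family of obstructions built from blocks and then applying a sequence of reductions. For proper colorings, there are short algorithmic proofs by Zaj\k{a}c~\cite{zajac} and by Sajith and Saxena~\cite{ss}, which do not treat degenerate partitions. See also Crane et al.~\cite{crane} for lower bounds on the number of partitions.

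We keep two ideas from this literature. The first, from Lov\'asz's proof~\cite{lovasz}, is to color greedily towards a root whose neighborhood has been prepared. The second, from~\cite{corsini}, is to prepare the root by putting $p_1+2$ of its neighbors, two of them non-adjacent, in $V_1$. We replace all the remaining structural analysis by the choice of a maximal connected set of vertices that does not dominate the graph. This choice is a folklore way of proving Dirac's theorem~\cite{dirac} on simplicial vertices of chordal graphs, and it is closely related to the moplexes of Berry and Bordat~\cite{bb}. Dirac's theorem itself was used by Feghali~\cite{feghali} to prove Brooks' Theorem. Our contribution is to notice that, in a regular graph, such a set supplies both the root and the connectivity needed to reach it. The proof below relies on none of the cited results, so it also proves Theorems~\ref{thm:brooks} and~\ref{thm:exist}.

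\begin{remark}\label{rem:s}
Graphs are given by adjacency lists, and the output is the index of the part of each vertex. As in~\cite{corsini}, we may assume that $s\le\Delta$. Otherwise $p_1,\dots,p_\Delta$ already satisfy the hypothesis, so we read only these terms and leave the other parts empty.
\end{remark}

Section~\ref{sec:nonregular} presents the greedy procedure, which suffices for non-regular graphs. Section~\ref{sec:regular} deals with regular graphs, for all $s$ at once. Section~\ref{sec:general} combines the two, and Section~\ref{sec:remarks} contains closing comments.

\section{The case of non-regular graphs}\label{sec:nonregular}

From now on, $G$ and $p_1,\dots,p_s$ are as in Theorem~\ref{thm:main}, with $s\le\Delta$. We write $N[v]=N(v)\cup\{v\}$ and
\[
P=\sum_{i=1}^s(p_i+1),\qquad\text{so that } P\ge\Delta .
\]
The sets $V_1,\dots,V_s$ are shared by all our algorithms. They start empty and only grow. A vertex is \emph{placed} if it lies in one of them. An unplaced vertex \emph{fits} in $V_i$ if it currently has at most $p_i$ neighbors in $V_i$.

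\begin{observation}\label{obs:fit}
If vertices are added to $V_i$ one at a time, and each fits when it is added, then $G[V_i]$ is $p_i$-degenerate.
\end{observation}

Indeed, in a non-empty subgraph of $G[V_i]$, the vertex added last has degree at most $p_i$. Our task is therefore to place every vertex in a part where it fits.

\begin{algorithm}[H]
\caption{\texttt{greedy}$(U,t)$}\label{alg:greedy}
\textbf{Input}: A set $U$ of unplaced vertices with $G[U]$ connected, and a vertex $t\in U$.
\begin{algorithmic}[1]
\State $T\gets$ a spanning tree of $G[U]$ rooted at $t$
\For{each vertex $v$ of $T$, children before parents}
  \State Add $v$ to the first part in which it fits
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:greedy} places all of $U$ in time $O(n+m)$, provided that one of the following holds when it is called:
\begin{itemize}
\item[(i)] $\deg(t)<P$;
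\item[(ii)] $t$ has an unplaced neighbor outside $U$;
\item[(iii)] $t$ has at least $p_1+2$ neighbors in $V_1$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{Correctness.}
Suppose that $v$ fits nowhere when its turn comes. Then $v$ has at least $p_i+1$ neighbors in each $V_i$, and so
\[
P\le\sum_{i=1}^s|N(v)\cap V_i|\le\deg(v)\le P .
\]
Equality holds throughout. Thus $v$ has degree $P$, all its neighbors are placed, and exactly $p_1+1$ of them lie in $V_1$. If $v\ne t$, this is impossible because the parent of $v$ is unplaced. If $v=t$, it contradicts each of (i), (ii) and (iii).

\medskip
\underline{Runtime.}
A graph search gives $T$ and the order. We keep one counter for each of the $s\le\Delta$ parts. To place $v$, we fill the counters in one pass over $N(v)$, try $V_1,V_2,\dots$ in turn, and clear the counters in a second pass. Every rejected part contains a neighbor of $v$, so this costs $O(1+\deg(v))$.
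\end{proof}

In particular, if some vertex $t$ has degree less than $P$, then \texttt{greedy}$(V(G),t)$ solves the problem. This covers all non-regular graphs.

\section{The case of regular graphs}\label{sec:regular}

In this section, $G$ is $\Delta$-regular and $p_1\le\Delta-3$. Section~\ref{sec:general} shows that the latter assumption costs nothing. The plan is to give some vertex $p_1+2$ neighbors in $V_1$ while keeping the unplaced vertices connected, and then to apply Lemma~\ref{lem:greedy}(iii). We use the following structure.

\begin{definition}\label{def:sep}
A \emph{full separation} of $G$ is a partition $(A,S,B)$ of $V(G)$ into non-empty sets such that
\begin{itemize}
\item[a)] $G[A]$ is connected and every vertex of $S$ has a neighbor in $A$,
\item[b)] there is no edge between $A$ and $B$, and
\item[c)] every vertex of $S$ is adjacent to every vertex of $B$.
\end{itemize}
\end{definition}

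Lemma~\ref{lem:sep} below finds one in linear time. Algorithm~\ref{alg:regular} then works around a vertex $z\in B$. It holds back one neighbor $w$ of $z$, whose only role is to keep the unplaced vertices connected (see Figure~\ref{fig:sep}).

\begin{algorithm}[H]
\caption{\texttt{regular\_case}}\label{alg:regular}
\textbf{Input}: $G$ and $p_1,\dots,p_s$, with $G$ regular and $p_1\le\Delta-3$. No vertex is placed yet.
\begin{algorithmic}[1]
\State $(A,S,B)\gets$ \texttt{full\_separation}$(G)$ \Comment{Algorithm~\ref{alg:sep}}
\State $z\gets$ a vertex of $B$; \ $x,y\gets$ two non-adjacent vertices of $S$ \label{l:xy}
\State $w\gets$ a vertex of $N(z)\setminus\{x,y\}$, taken in $S$ if $|S|\ge 3$
\State $Y\gets$ a set of $p_1$ vertices of $N(z)\setminus\{w,x,y\}$ \label{l:Y}
\If{$|S|=2$}
  \State \texttt{greedy}$(A,a)$, where $a$ is a neighbor of $x$ in $A$ \label{l:A}
\EndIf
\State Add the vertices of $Y$ to $V_1$ \label{l:addY}
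\If{$x$ and $y$ both fit in $V_1$}
  \State $t\gets z$; add $x$ and $y$ to $V_1$ \label{l:both}
\Else
  \State $t\gets$ one of $x,y$ that does not fit in $V_1$; add $z$ to $V_1$ \label{l:z}
\EndIf
\State \texttt{greedy}$(U,t)$, where $U$ is the set of all unplaced vertices \label{l:end}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:regular}
Algorithm~\ref{alg:regular} places every vertex of $G$ in a part where it fits, and takes time $O(n+m)$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\begin{scope}
  \node[v,label=above:$x$] (x) at (2,0.9) {};
  \node[v,label=above:$y$] (y) at (2,0) {};
  \node[v,label=below:$w$] (w) at (2,-0.9) {};
  \node[v,label=right:$z$] (z) at (3.6,0.5) {};
  \node[v] (b) at (3.6,-0.5) {};
  \draw (x)--(0,0.5) (y)--(0,0) (w)--(0,-0.5);
  \foreach \u in {x,y,w} {\draw (\u)--(z) (\u)--(b);}
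  \draw[fill=white] (0,0) ellipse (0.8 and 1.2);
  \node at (0,-1.7) {$A$};
  \node at (2,-1.7) {$S$};
  \node at (3.6,-1.7) {$B$};
\end{scope}
\begin{scope}[xshift=7cm]
  \node[v,label=above:$x$] (x2) at (2,0.9) {};
  \node[v,label=below:$y$] (y2) at (2,-0.9) {};
  \node[v,label=right:$z$] (z2) at (3.6,0.5) {};
  \node[v,label=right:$w$] (w2) at (3.6,-0.5) {};
  \draw (x2)--(0,0.5) (y2)--(0,-0.5) (z2)--(w2);
  \foreach \u in {x2,y2} {\draw (\u)--(z2) (\u)--(w2);}
  \draw[fill=gray!25] (0,0) ellipse (0.8 and 1.2);
  \node at (0,-1.7) {$A$};
  \node at (2,-1.7) {$S$};
  \node at (3.6,-1.7) {$B$};
\end{scope}
\end{tikzpicture}
\caption{Two full separations for $\Delta=3$. On the left, $|S|\ge3$ and $A\cup\{w\}$ dominates $G$. On the right, $|S|=2$, the set $A$ is placed first, and $w$ dominates what remains.}
\label{fig:sep}
\end{figure}

\begin{proof}
\underline{Correctness.}
By b) and c), we have $S\subseteq N[b]\subseteq S\cup B$ for every $b\in B$.

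\emph{The choices in lines~\ref{l:xy}--\ref{l:Y} are possible.}
Take any $z\in B$ and $x\in S$. The sets $N[x]$ and $N[z]$ have the same size, and only the first meets $A$. Hence there is a vertex $y\in N[z]\setminus N[x]$. Since $B\subseteq N(x)$, we have $y\in S$. The choices of $w$ and $Y$ are possible because $S\subseteq N(z)$ and $\deg(z)=\Delta\ge p_1+3$.

\emph{Every vertex placed before line~\ref{l:end} fits.}
Line~\ref{l:A} succeeds by Lemma~\ref{lem:greedy}(ii), since $x$ is unplaced. Just before line~\ref{l:addY}, all of $N[z]$ is unplaced, and no vertex of $Y\cup\{z\}$ has a placed neighbor. Indeed, if $|S|\ge3$ then nothing is placed, and if $|S|=2$ then only $A$ is placed and $Y\cup\{z\}\subseteq B$. As $|Y|=p_1$, the vertices of $Y$ fit in $V_1$ one after another, and $z$ still fits afterwards. This justifies lines~\ref{l:addY} and~\ref{l:z}. Line~\ref{l:both} is valid because $x$ and $y$ are non-adjacent.

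\emph{In line~\ref{l:end}, the vertex $t\in U$ has at least $p_1+2$ neighbors in $V_1$.}
After line~\ref{l:both}, these are the vertices of $Y\cup\{x,y\}$. In line~\ref{l:z}, the vertex $t$ already has at least $p_1+1$ neighbors in $V_1$, and it gains $z$.

\emph{In line~\ref{l:end}, the graph $G[U]$ is connected.}
If $|S|\ge3$, then $w\in S$ and $A\cup\{w\}\subseteq U$. By a) and c), the set $A\cup\{w\}$ induces a connected graph, and every other vertex of $G$ has a neighbor in it.
If $|S|=2$, then $w\in B\cap U$ and $U\subseteq S\cup B$. Since $x$ is adjacent to all of $B$ and to a vertex of $A$, we have $|B|\le\Delta-1$. So $S\cup B$ has at most $\Delta+1$ vertices, and it must equal its subset $N[w]$. Thus $w$ is adjacent to every other vertex of $U$.

By Lemma~\ref{lem:greedy}(iii), line~\ref{l:end} places all the remaining vertices.

\medskip
\underline{Runtime.}
There is one call to Algorithm~\ref{alg:sep} and there are at most two calls to Algorithm~\ref{alg:greedy}. Each takes time $O(n+m)$, by Lemmas~\ref{lem:sep} and~\ref{lem:greedy}. To find $y$, we mark $N[x]$ and scan $N(z)$. The other steps need a constant number of passes over $V(G)$ and over the adjacency lists of $x$, $y$ and $z$.
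\end{proof}

It remains to find a full separation. We grow $A$ by a graph search in which $B$ is the set of undiscovered vertices. A vertex whose expansion would empty $B$ is set aside in $S$.

\begin{algorithm}[H]
\caption{\texttt{full\_separation}$(G)$}\label{alg:sep}
\textbf{Input}: A connected, regular, non-complete graph $G$.
\begin{algorithmic}[1]
\State $r\gets$ any vertex of $G$
\State $A\gets\{r\}$; \ $S\gets\emptyset$; \ $Q\gets N(r)$; \ $B\gets V(G)\setminus N[r]$
\While{$Q\ne\emptyset$}
  \State Remove a vertex $v$ from $Q$
  \If{$B\subseteq N(v)$}
    \State Add $v$ to $S$
  \Else
    \State Add $v$ to $A$, and move the vertices of $N(v)\cap B$ from $B$ to $Q$
  \EndIf
\EndWhile
\State \Return $(A,S,B)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sep}
Algorithm~\ref{alg:sep} returns a full separation of $G$ in time $O(n+m)$.
\end{lemma}

\begin{proof}
\underline{Correctness.}
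Since $G$ is regular and not complete, $B$ is initially non-empty, and the test in the loop keeps it so. Initially and after each iteration, the sets $A,S,Q,B$ partition $V(G)$, the graph $G[A]$ is connected, and $S\cup Q$ is exactly the set of vertices outside $A$ with a neighbor in $A$. When $Q$ is empty, this gives a) and b), and $S\neq\emptyset$ because $G$ is connected. A vertex is adjacent to all of $B$ when it enters $S$, and $B$ only shrinks. This gives c).

\medskip
\underline{Runtime.}
Each vertex enters $Q$ at most once. We store $Q$ as a list, and $B$ as a Boolean array together with its size. Testing $B\subseteq N(v)$ amounts to comparing $|N(v)\cap B|$ with $|B|$, so the iteration for $v$ costs $O(1+\deg(v))$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:s}, we can compute the degrees and $P$ in time $O(n+m)$. If some vertex $t$ has degree less than $P$, we call \texttt{greedy}$(V(G),t)$ and apply Lemma~\ref{lem:greedy}(i).

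Otherwise, $G$ is $\Delta$-regular and $P=\Delta$. Exchanging the names of the first two parts if necessary, assume that $p_1\le p_2$. Then $2(p_1+1)\le\Delta$, and since $\Delta\ge3$ we obtain
\[
p_1\le\lfloor\Delta/2\rfloor-1\le\Delta-3 .
\]
We call Algorithm~\ref{alg:regular} and apply Theorem~\ref{thm:regular}.

In both cases, every vertex is placed in a part where it fits, in total time $O(n+m)$. By Observation~\ref{obs:fit}, every $G[V_i]$ is $p_i$-degenerate.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Why blocks are not needed}

In~\cite{corsini}, a \emph{special neighborhood} is a pair $(z,X)$ in which $X$ consists of $\Delta-1$ neighbors of $z$, the set $X$ is not a clique, and $G-X$ is connected. When $|S|\ge3$, the pair $(z,N(z)\setminus\{w\})$ is of this kind, whether or not $G$ has cut-vertices. When $|S|=2$, the set $S\cup B$ induces $K_{\Delta+1}$ minus an edge. The proof in~\cite{corsini} meets this graph twice, once in the exceptional end-block and once in the analysis of layers, according to whether its two outgoing edges share an end. Algorithm~\ref{alg:regular} need not make this distinction, because it extends whichever partition of $A$ the greedy procedure produces.

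\subsection{Perspectives}

The partition in Theorem~\ref{thm:exist} can also be required to give each $G[V_i]$ maximum degree at most $p_i+1$. Theorem~\ref{thm:main} does not assert this property, and neither our algorithm nor that of~\cite{corsini} enforces it. It is observed in~\cite{corsini} that the local moves of~\cite{bkt} achieve it in additional time $O(\Delta m)$. We do not know whether linear time suffices.

\end{document}
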